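\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Kf}{\mathrm{Kf}}
\newcommand{\GF}{\langle F\rangle}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title{Sharp bounds for the dependence of average sending time on the sender in scale-free and general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The average sending time (AST) of a node is the mean first-passage time of a random walk from that node to a uniformly chosen target. Zhang and Gao showed that on Koch networks the AST of a hub has the same leading term as the global mean first-passage time (GMFPT), and asked whether the position of the sender is equally unimportant on other scale-free networks and on general networks. In this paper we answer both questions with sharp bounds. We first prove that in every network in which no subgraph is denser than the whole, up to a bounded number of edges, the AST of every node equals the GMFPT $\GF$ up to an error $O(\sqrt{\GF\ln N})$, where $N$ is the number of nodes. This error is optimal. The result covers the Koch, Barab\'asi--Albert, Apollonian and pseudofractal networks, and for the Koch networks we also obtain the AST of each node exactly. We then show that in an arbitrary network two ASTs differ at most by a factor $(1+o(1))\rho$, where $\rho$ is the largest number of edges per node in a subgraph, and that this constant is optimal. Finally, for scale-free networks with degree exponent $\gamma>2$ and diameter $D\gtrsim\ln N$, the largest possible factor is of order $\min(D,\sqrt N)^{1/(\gamma-1)}$. In particular, there are scale-free small-world networks whose hub is slower than the average sender by a factor of order $(\ln N)^{1/(\gamma-1)}$.
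\end{abstract}

\section{Introduction}

Many real networks combine short distances~\cite{WaSt98} with a power-law degree distribution~\cite{BaAl99}, and a central problem is to understand how such structure affects transport. Random walks are the basic model. If the walker is regarded as a messenger, the mean first-passage time (MFPT) $F_{xy}$ from node $x$ to node $y$ measures the delay of a message~\cite{NoRi04}. Averaging over $x$ gives the receiving time of $y$, which is known to depend strongly on $y$~\cite{TeBeVo09}. Averaging over $y$ gives the average sending time (AST) $T_x$, and averaging over both gives the global mean first-passage time (GMFPT) $\GF$.

Zhang and Gao~\cite{ZhGa11} computed the AST of a hub and the GMFPT on the Koch networks, and found the same leading term, proportional to $N\ln N$, where $N$ is the number of nodes. They argued heuristically that other senders behave alike, and left open whether this insensitivity to the sender extends to other scale-free networks or to general networks. Later exact calculations treated weighted Koch networks~\cite{DaLi12} and all senders in several self-similar trees, where the hub is the slowest sender by a small margin~\cite{PeXu14,Pe13}.

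In graph theory the sum $(N-1)T_x$ is called the cover cost~\cite{Ge12}, and lower bounds for it appear in~\cite{PaRe10}. The work closest to ours is that of Georgakopoulos and Wagner~\cite{GeWa17}. They expressed the cover cost through effective resistances and proved that it is exactly constant only on regular graphs. On a tree, they showed that $T_x$ plus the mean distance from $x$ is constant. Sylvester~\cite{Sy21} proved concentration of the cover cost on sparsely connected Erd\H{o}s--R\'enyi graphs. For an arbitrary network, the random target lemma~\cite{AlFi} says that $\sum_yk_yF_{xy}$ is independent of $x$, where $k_y$ is the degree of $y$. This gives $T_x/T_y\le k_{\max}/k_{\min}$, but in a scale-free network that bound is a power of $N$. To our knowledge, the question of~\cite{ZhGa11} has not been settled beyond particular families.

In this paper we show that the answer is governed by the density of subgraphs. Consider any connected network with $N\ge3$ nodes and $\mu$ edges per node. Let $b$ be the largest amount by which the number of edges of a subgraph exceeds $\mu$ times its number of nodes. We prove that every sender $x$ satisfies
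\begin{equation}\label{main1}
|T_x-\GF|\le\bigl(5\sqrt{\ln N}+9b\bigr)\sqrt{\GF}\,,
\end{equation}
and that both terms are optimal up to constants. Since $\GF\ge N-1$, all senders have the same leading term whenever $b=o(\sqrt N)$. No symmetry, self-similarity or rapid mixing is needed. The parameter $b$ is zero for the Koch networks, and it is bounded for every network grown by adding nodes with a fixed number of links.

In the second part of the work we allow $b$ to be large. If $\rho$ is the largest number of edges per node in a subgraph, we prove that
\begin{equation}\label{main2}
\frac{1}{1+4/\sqrt N}\le\frac{\mu T_x}{\GF}\le\rho\left(1+\sqrt{\frac{10\ln N}{N-1}}\right),
\end{equation}
and that both sides can be attained asymptotically in one network. For scale-free networks with degree exponent $\gamma>2$ and diameter $D$ we prove that
\begin{equation}\label{main3}
\max_{x,y}\frac{T_x}{T_y}=O\!\left(\min(D,\sqrt N)^{1/(\gamma-1)}\right),
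\end{equation}
and we construct networks attaining this order for all $\ln N\lesssim D\lesssim\sqrt N$. So the conclusion of~\cite{ZhGa11} holds in a much stronger form on a wide class of networks, but it is not a consequence of the scale-free and small-world properties.

\section{Networks under study and their structural properties}\label{sec:net}

All networks are connected, simple and unweighted, with $N\ge3$ nodes and $E$ edges, and $\mu=E/N$. For a node set $S$, let $\bar S$ be its complement, $e(S)$ the number of edges inside $S$, and $\partial S$ the set of edges between $S$ and $\bar S$. The volume of $S$ is
\begin{equation}\label{vol}
\vol(S)=\sum_{i\in S}k_i=2e(S)+|\partial S|\,.
\end{equation}
The \emph{maximum density} and the \emph{surplus} are
\begin{equation}
\rho=\max_{S\ne\emptyset}\frac{e(S)}{|S|}\,,\qquad b=\max_S\,\bigl[e(S)-\mu|S|\bigr]\,.
\end{equation}
Clearly $\rho\ge\mu$ and $b\ge0$. A network with $b=0$ is called \emph{balanced}~\cite{ErRe60}. Regular graphs and trees are balanced. So are maximal planar graphs, because $E=3N-6$ and $e(S)\le3|S|-6$ for $|S|\ge3$.

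The Koch network $K_{m,t}$~\cite{Koch09,Koch10} starts at step $0$ from a triangle, whose nodes are the hubs. At each of the steps $1,\dots,t$, every corner of every existing triangle receives $m$ new triangles. Each new triangle consists of that corner, called the mother, and two new nodes. With $M=3m+1$ one has $N=2M^t+1$ and $E=\frac32(N-1)$. The triangles are edge-disjoint and are the only cycles. Hence the subgraph induced by a nonempty set $S$ becomes a forest after at most a third of its edges are deleted. This gives $e(S)\le\frac32(|S|-1)\le\mu|S|$, so the Koch networks are balanced.

Next, consider a network grown from a seed with $N_0$ nodes and $E_0$ edges by linking each new node to exactly $p$ earlier nodes, chosen by any rule. Then $e(S)\le E_0+p|S|$ and $\mu=p-(pN_0-E_0)/N$, so
\begin{equation}\label{grow}
b\le\max(E_0,\,pN_0)\,.
\end{equation}
This applies to every realization of the Barab\'asi--Albert model~\cite{BaAl99} with $p$ distinct neighbors per new node, and to its nonlinear, fitness and clustered variants. It also applies to the pseudofractal~\cite{DoGoMe02} and Apollonian~\cite{AnHe05} networks.

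Finally, let $N_{\ge k}$ be the number of nodes of degree at least $k$. For scale-free networks our upper bound assumes only that
\begin{equation}\label{tail}
N_{\ge k}\le A\,N\,k^{1-\gamma}\qquad(k\ge1)
\end{equation}
for constants $A$ and $\gamma>2$. Our examples also satisfy a matching lower bound. Put $\alpha=1/(\gamma-1)<1$. By Eq.~(\ref{tail}) the $r$th largest degree is at most $(AN/r)^\alpha$, and summing over $r\le|S|$ gives
\begin{equation}\label{voltail}
\vol(S)\le B\,N^\alpha|S|^{1-\alpha},\qquad B=\frac{A^\alpha}{1-\alpha}\,.
\end{equation}
By a small-world network we mean one with diameter $D=O(\ln N)$. The notation $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

\section{Basic properties of random walks on general networks}

At each step the walker moves to a uniformly chosen neighbor. With $F_{xx}=0$, we define
\begin{equation}
C_x=\sum_yF_{xy}\,,\qquad T_x=\frac{C_x}{N-1}\,,\qquad \GF=\frac1N\sum_xT_x\,.
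\end{equation}
This section derives the relations on which all later results rest.

\subsection{Balance equation for average sending time}

Let $\Lap$ be the Laplacian, $(\Lap f)_i=\sum_{j\sim i}(f_i-f_j)$, and let $\delta_i$ be the indicator vector of node $i$. Conditioning on the first step gives $(\Lap F_{\cdot y})_i=k_i$ for $i\ne y$. The entries of $\Lap f$ always sum to zero, so
\begin{equation}\label{lapF}
\Lap F_{\cdot y}=k-2E\,\delta_y\,,\qquad (\Lap C)_i=Nk_i-2E\,.
\end{equation}
The second identity, obtained by summing the first over $y$, appears in~\cite{GeWa17}. Summing it over $i\in S$, we find
\begin{equation}\label{balance}
\sum_{i\in S,\ j\in\bar S,\ i\sim j}(C_i-C_j)=\Delta(S)\,,
\end{equation}
where
\begin{equation}\label{Delta}
\Delta(S)=N\vol(S)-2E|S|=|\bar S|\,\vol(S)-|S|\,\vol(\bar S)\,.
\end{equation}

Regard each edge as a unit resistor. Let $R_{ij}$ be the effective resistance, which is at most the distance between $i$ and $j$, and let $\Kf=\sum_{\{i,j\}}R_{ij}$ be the Kirchhoff index. The commute time identity $F_{ij}+F_{ji}=2ER_{ij}$~\cite{ChRa89} yields
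\begin{equation}\label{GFK}
\GF=\frac{2\mu\,\Kf}{N-1}\,.
\end{equation}
One also has $\Kf=N\sum\lambda^{-1}$, where the sum runs over the $N-1$ nonzero eigenvalues of $\Lap$~\cite{GuMo96}. These eigenvalues add up to $2E$, so the Cauchy--Schwarz inequality gives $\Kf\ge N(N-1)^2/(2E)$. Moreover, the walker discovers at most one node per step. Therefore
\begin{equation}\label{low}
\GF\ge N-1\,,\qquad C_x\ge\frac{N(N-1)}2\,.
\end{equation}

\subsection{Level sets of the electrical potential}

Fix $x\ne y$ and write $R=R_{xy}$. Let $v=v^{xy}$ be the potential of a unit current from $x$ to $y$, so that $\Lap v=\delta_x-\delta_y$ and $v_y=0$. By the maximum principle, $0\le v_i\le v_x=R$~\cite{DoSn84}. For $0\le\theta<R$ define
\[
S_\theta=S^{xy}_\theta=\{i:v_i>\theta\}\,.
\]
Sweeping through these sets is a standard way to bound resistances and currents~\cite{BeKo05,KeMa09,FlKy24}. Here we use it to compare senders. Taking the scalar product of $v$ with the two identities in Eq.~(\ref{lapF}) gives
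\begin{align}
F_{xy}&=\sum_ik_iv_i=\int_0^R\vol(S_\theta)\,d\theta\,,\label{Fint}\\
C_x-C_y&=\sum_i(Nk_i-2E)\,v_i=\int_0^R\Delta(S_\theta)\,d\theta\,.\label{Cint}
\end{align}
The first equality in Eq.~(\ref{Fint}) is a form of Tetali's formula~\cite{Te91}. In particular, crossing a bridge from a side that contains $a$ edges takes mean time $2a+1$.

Each $S_\theta$ induces a connected subgraph. Indeed, on a component not containing $x$ the entries of $\Lap v$ would sum to zero, although current flows out along each of its boundary edges. Hence
\begin{equation}\label{conn}
\vol(S_\theta)\ge2(|S_\theta|-1)+1=2|S_\theta|-1\,.
\end{equation}

For an edge $e=ij$ let $g_e=|v_i-v_j|$. Summing $\Lap v$ over $S_\theta$ gives
\begin{equation}\label{unit}
\sum_{e\in\partial S_\theta}g_e=1\,.
\end{equation}
There are at most $N-1$ distinct sets $S_\theta$, and every edge with $g_e>0$ lies in the boundary of one of them. So $g_e\le1$, and the mean length of the current paths satisfies
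\begin{equation}\label{ell}
\ell=\ell_{xy}=\sum_eg_e=\int_0^R|\partial S_\theta|\,d\theta\le N-1\,.
\end{equation}

The symmetry of $\Lap$ gives the reciprocity relation $v^{xy}_i-v^{xy}_j=v^{ij}_x-v^{ij}_y$, which has two consequences. First, $|v_i-v_j|\le R_{ij}$, and thus
\begin{equation}\label{Q}
\int_0^R|S_\theta|\,|\bar S_\theta|\,d\theta=\sum_{\{i,j\}}|v_i-v_j|\le\Kf\,.
\end{equation}
Along a path from $x$ to $y$ the potential changes by at most one per edge, so $|S_\theta|\ge R-\theta$ and $|\bar S_\theta|\ge\theta$. The integrand in Eq.~(\ref{Q}) is therefore at least $\frac N2\min(\theta,R-\theta)$. Using also Eq.~(\ref{GFK}) and $E\ge N-1$, we obtain
\begin{equation}\label{Rbound}
R_{xy}^2\le\frac{8\,\Kf}{N}\le4\GF\,.
\end{equation}

Second, for distinct $x,y,i$, reciprocity gives $v^{xy}_i+v^{xi}_y=v^{iy}_x+v^{yi}_x=R_{iy}$. Since also $v^{xy}_x=R_{xy}$, grouping terms into unordered pairs shows that for every $x$
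\begin{equation}\label{Kint}
\sum_{y\ne x}\int_0^{R_{xy}}|S^{xy}_\theta|\,d\theta=\sum_{y\ne x}\sum_iv^{xy}_i=\Kf\,.
\end{equation}
Comparing this with Eq.~(\ref{Fint}), and using Eq.~(\ref{GFK}) and the commute time identity, we get
\begin{equation}\label{crude}
\Kf\le C_x\le2E\sum_jR_{xj}\,,\qquad \GF\le2\mu T_x\,.
\end{equation}

\subsection{Upper bound for the mean length of the current}

The key estimate is a bound on $\ell$ in terms of the GMFPT. Suppose that $r\ge\mu$ and $\beta\ge0$ satisfy
\begin{equation}\label{hyp}
e(S)\le r|S|+\beta\qquad\text{for all }S,
\end{equation}
and put $U=(r/\mu)\GF=2r\Kf/(N-1)$. By Eq.~(\ref{low}), $U\ge N-1$.

Let $c\in[0,R]$ be a median of the values $v_i$, and define
\[
w(\theta)=|\theta-c|+\eta\,,\qquad \eta=\frac{N-1}{E}\,.
\]
For $e=ij$ let $\omega_e=\frac12[w(v_i)+w(v_j)]$, and let $J_e$ be the interval between $v_i$ and $v_j$. The Cauchy--Schwarz inequality gives
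\begin{equation}\label{CS}
\ell^2\le\Bigl(\sum_e\frac{g_e^2}{\omega_e}\Bigr)\Bigl(\sum_e\omega_e\Bigr).
\end{equation}

We begin with the first factor. Since $w$ is convex, $\int_{J_e}w\le g_e\omega_e$. Together with $g_e^2\le\int_{J_e}w\int_{J_e}w^{-1}$, this implies $g_e/\omega_e\le\int_{J_e}w^{-1}$. Multiplying by $g_e$, summing over $e$ and using Eq.~(\ref{unit}), we find
\begin{equation}\label{fac1}
\sum_e\frac{g_e^2}{\omega_e}\le\int_0^R\frac{d\theta}{w(\theta)}\le2\ln\Bigl(1+\frac R\eta\Bigr)\le2\ln(1+E)\le4\ln N\,.
\end{equation}

For the second factor, let $A_\theta=S_\theta$ if $\theta\ge c$ and $A_\theta=\bar S_\theta$ if $\theta<c$. Then $|A_\theta|\le N/2$, so Eq.~(\ref{Q}) gives $\int_0^R|A_\theta|\,d\theta\le2\Kf/N$. By Eqs.~(\ref{vol}), (\ref{ell}) and~(\ref{hyp}),
\[
\sum_ik_i|v_i-c|=\int_0^R\vol(A_\theta)\,d\theta\le\frac{4r\Kf}{N}+2\beta R+\ell\le3U+2\beta R\,.
\]
Consequently
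\begin{equation}\label{fac2}
\sum_e\omega_e=E\eta+\frac12\sum_ik_i|v_i-c|\le\frac52U+\beta R\,.
\end{equation}
Inserting Eqs.~(\ref{fac1}) and~(\ref{fac2}) into Eq.~(\ref{CS}), we arrive at
\begin{equation}\label{key}
\ell_{xy}^2\le(10U+4\beta R_{xy})\ln N\,.
\end{equation}

\section{Average sending time from an arbitrary node in balanced and nearly balanced networks}

We first solve the Koch networks for all senders, and then turn to the general bound.

\subsection{Exact solution for every sender in the Koch networks}

Let $j$ and $j'$ be the two nodes of a triangle born at step $\tau\ge1$, with mother $i$. By step $t$ this triangle has grown into a copy of $K_{m,t-\tau}$. By symmetry, the branches rooted at $j$ and $j'$ each contain $n=(2M^{t-\tau}+1)/3$ nodes and $\frac32(n-1)$ edges. Their union $S$ has $|S|=2n$, $e(S)=3n-2$ and $\partial S=\{ij,ij'\}$. Since $C_j=C_{j'}$, Eq.~(\ref{balance}) reads
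\[
2(C_j-C_i)=N(6n-2)-6n(N-1)=6n-2N\,.
\]
Dividing by $2(N-1)=4M^t$ gives $T_j=T_i-(1-M^{-\tau})$.

Now follow the line of mothers from a node $x$ back to a hub. Let $\tau_1<\dots<\tau_h$ be the birth steps of the non-hub nodes on this line, including $x$. Then
\begin{equation}\label{koch}
T_x=T_{\rm hub}-\sum_{a=1}^h\bigl(1-M^{-\tau_a}\bigr),
\end{equation}
where the hub value, computed in~\cite{ZhGa11}, is
\[
T_{\rm hub}=\frac{2}{3M}\bigl[(12mt+12m+2)M^t-3mt-3m+1\bigr].
\]
Equation~(\ref{koch}) is an analogue of the tree identity of~\cite{GeWa17}. It shows that the hubs are strictly the slowest senders. The fastest are the nodes with birth steps $1,2,\dots,t$, and
\begin{equation}
\max_xT_x-\min_xT_x=t-\frac{1-M^{-t}}{3m}\,.
\end{equation}
Thus all ASTs, which are of order $N\ln N$, lie in an interval of length less than $\log_MN$.

\subsection{Agreement with global mean first-passage time}

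Return to an arbitrary network. By Eq.~(\ref{vol}) and the definition of $b$, we have $\Delta(S)\le N(|\partial S|+2b)$. Equations~(\ref{Cint}), (\ref{ell}) and~(\ref{Rbound}) then give
\begin{equation}\label{diff}
T_x-T_y\le\frac{N}{N-1}(\ell+2bR)\le\frac32\Bigl(\ell+4b\sqrt{\GF}\Bigr).
\end{equation}
Apply Eq.~(\ref{key}) with $r=\mu$ and $\beta=b$, so that $U=\GF$. Since $R\le2\sqrt{\GF}$ and $\ln N\le\sqrt{N-1}\le\sqrt{\GF}$, we get
\[
\ell^2\le(10\ln N+8b)\GF\le\bigl(\sqrt{10\ln N}+2b\bigr)^2\GF\,.
\]
Substitution into Eq.~(\ref{diff}) yields, for all $x$ and $y$,
\begin{equation}\label{res1}
|T_x-T_y|\le\bigl(5\sqrt{\ln N}+9b\bigr)\sqrt{\GF}\,.
\end{equation}
Averaging over $y$ proves Eq.~(\ref{main1}).

For bounded $b$, and hence for all the growing networks of Section~\ref{sec:net}, it follows that
\begin{equation}
T_x=\GF\left[1+O\Bigl(\sqrt{\ln N/N}\Bigr)\right]
\end{equation}
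uniformly in $x$. On such a network, any asymptotic formula for the GMFPT is also one for the AST of every node.

\subsection{Optimality of the two error terms}\label{sec:opt1}

We first show that the term $\sqrt{\GF\ln N}$ is attained with bounded $b$. Let $n\ge5$, $W=2^n$ and $Z=nW-1$. Take layers $V_0,\dots,V_Z$, where $V_z$ consists of the residues modulo $w_z=2^{1+\lfloor z/W\rfloor}$. Each of the widths $2,4,\dots,W$ occurs $W$ times, so $N=2W(W-1)$. For $z\ge1$, link $u\in V_z$ to the nodes $2u$ and $2u+1$ of $V_{z-1}$, taken modulo $w_{z-1}$. Then $E=2N-4$, and $b\le4$ by Eq.~(\ref{grow}). Every node of $V_{z-1}$ has the same number of neighbors in $V_z$.

Let $\bar C_z$ be the mean of $C_i$ over $V_z$. The set $S=V_0\cup\dots\cup V_{z-1}$ has $e(S)=2|S|-4$ and $|\partial S|=2w_z$. Equation~(\ref{balance}) becomes
\[
2w_z(\bar C_{z-1}-\bar C_z)=N(2w_z-8)+8|S|\ge N(2w_z-8)\,.
\]
Dividing by $2w_z$ and summing over $z$, with $\sum_z1/w_z\le W$, gives
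\begin{equation}\label{spread}
\max_xT_x-\min_xT_x\ge Z-4W=(n-4)W-1\,.
\end{equation}

It remains to bound $\GF$. For a vector $\phi$ with zero sum, let $\|\phi\|^2$ be the least energy of a flow with divergence $\phi$. By Thomson's principle~\cite{DoSn84}, $\|\cdot\|$ is a Euclidean norm and $\|\delta_i-\delta_j\|^2=R_{ij}$. Let $\nu_z$ be the uniform distribution on $V_z$.

For $z\ge1$, following the links $u\mapsto2u$ for $\min(n,z)$ steps takes all nodes of $V_z$ to the same node. The two nodes of $V_0$ are at distance two. Hence any two nodes of one layer are within distance $2n$, and convexity gives $\|\delta_i-\nu_z\|^2\le2n$ for $i\in V_z$. Spreading a unit current evenly over the edges between consecutive layers gives
\[
\|\nu_z-\nu_Z\|^2\le\sum_{z'>z}\frac1{2w_{z'}}\le\frac W{w_z}\,.
\]
Therefore $\|\delta_i-\nu_Z\|^2\le4n+2W/w_z$ for $i\in V_z$, and
\[
\Kf\le2N\sum_i\|\delta_i-\nu_Z\|^2\le2N(4nN+2nW^2)=O(nN^2)\,.
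\]
Thus $\GF=O(nN)$ and $\sqrt{\GF\ln N}=O(nW)$. By Eq.~(\ref{spread}), the first term of Eq.~(\ref{res1}) has the correct order, including its logarithm.

For the second term, let $H(q,h)$ be the graph on $h$ nodes in which $q$ central nodes are linked to each other and to all remaining nodes. Take $N\ge144$ and $6\le h\le\sqrt N$. Attach to a central node $x$ of $H(2,h)$ a path of $L=\lceil\sqrt N\rceil$ edges ending at a node $y$, and attach $N-h-L$ leaves to $y$. Then $E=N+h-3$.

Deleting $h-2$ edges leaves a tree, and $\mu\ge1$, so $b\le h$. The node set of $H(2,h)$ shows that $b\ge h-4$. If $S$ consists of $H(2,h)$ and the next $a$ path nodes, with $0\le a<L$, then
\[
\frac{\Delta(S)}N=2h-5-\frac{2(h-3)(h+a)}N\ge2h-5-\frac{4(h-3)}{\sqrt N}\ge h\,.
\]
Summing Eq.~(\ref{balance}) along the path gives $T_x-T_y\ge hL\ge b\sqrt N$. On the other hand, $\sum_jR_{yj}\le N+(h+L)(L+1)=O(N)$, so $\GF=O(N)$ by Eq.~(\ref{crude}). Hence $T_x-T_y$ is at least a constant times $b\sqrt{\GF}$. For $h=\lfloor\sqrt N\rfloor$ this difference is comparable to $\GF$ itself, so the condition $b=o(\sqrt N)$ cannot be replaced by $b=O(\sqrt N)$.

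\section{Average sending time in arbitrary networks}

When the surplus is large, different senders can have different leading terms. We now determine how far apart they can be.

\subsection{Two-sided bound in terms of maximum density}

Summing Eq.~(\ref{Fint}) over $y$ and using Eqs.~(\ref{conn}) and~(\ref{Kint}) gives $C_x\ge2\Kf-\sum_yR_{xy}$. By Eqs.~(\ref{Rbound}), (\ref{crude}) and~(\ref{low}),
\[
R_{xy}\le\sqrt{8\Kf/N}\le\sqrt{8T_x}\le\frac{4T_x}{\sqrt N}\,.
\]
With Eq.~(\ref{GFK}) we obtain
\begin{equation}\label{lower}
\Bigl(1+\frac4{\sqrt N}\Bigr)T_x\ge\frac{2\Kf}{N-1}=\frac{\GF}\mu\,.
\end{equation}

In the other direction, $\vol(S)\le2\rho|S|+|\partial S|$. Equations~(\ref{Fint}), (\ref{ell}) and~(\ref{Kint}) then give $C_x\le2\rho\,\Kf+\sum_{y\ne x}\ell_{xy}$. Apply Eq.~(\ref{key}) with $r=\rho$ and $\beta=0$, so that $U=(\rho/\mu)\GF\ge N-1$. The result is
\begin{equation}\label{upper}
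T_x\le U+\sqrt{10U\ln N}\le\frac{\rho\GF}\mu\left(1+\sqrt{\frac{10\ln N}{N-1}}\right).
\end{equation}
Equations~(\ref{lower}) and~(\ref{upper}) prove Eq.~(\ref{main2}). In particular,
\begin{equation}\label{ratio}
\max_{x,y}\frac{T_x}{T_y}\le\rho\left[1+O\Bigl(\sqrt{\ln N/N}\Bigr)\right]
\end{equation}
with an absolute implied constant. Whenever $\rho$ is bounded, every AST has the same scaling as the GMFPT, however large the hubs are.

\subsection{Networks attaining the bound}

We use a variant of the lollipop graph~\cite{BrWi90}. Let $L=\lceil N^{2/3}\rceil$, $h=N-L$ and $1\le q\le h-1$. Attach to a central node $x$ of $H(q,h)$ a path of $L$ edges ending at $y$. The graph $H(q,h)$ has $E_H=qh-q(q+1)/2$ edges.

List the nodes of $H(q,h)$ with the central ones first. In any subset, the $a$th node has at most $\min(a-1,q)$ earlier neighbors, with equality for the whole set. This sequence is nondecreasing, so $H(q,h)$ is balanced. Each path node adds at most one edge to a subset, and hence $E_H/h\le\rho\le\max(1,E_H/h)$. Since $E_H\ge h-1$, it follows that $E_H/N=\rho\,[1-O(N^{-1/3})]$.

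By the bridge formula following Eq.~(\ref{Cint}), the MFPT from $x$ to the path node at distance $a$ is $2E_Ha+a^2$. So $C_x\ge E_HL^2$. From $y$, every path node is reached in mean time at most $L^2$, and a node $j$ of $H(q,h)$ in mean time $L^2+F_{xj}$. For $j\neq x$, the nodes $x$ and $j$ are adjacent and have at least $q-1$ common neighbors. Thus $R_{xj}\le2/(q+1)$ and $F_{xj}\le2qNR_{xj}\le4N$. We conclude that
\begin{equation}
\frac{T_x}{T_y}\ge\frac{E_HL^2}{NL^2+4N^2}=\rho\,\bigl[1-O(N^{-1/3})\bigr],
\end{equation}
uniformly in $q$. This forces $x$ and $y$ to attain asymptotically the upper and lower bounds of Eq.~(\ref{main2}), respectively.

For fixed $q$ we have $\rho\to q$, while $q=h-1$ gives $\rho\sim N/2$. Every network has $\rho\le(N-1)/2$. So the largest ratio of two ASTs over all networks of order $N$ is
\begin{equation}
\bigl(\tfrac12+o(1)\bigr)N\,.
\end{equation}

Over planar networks, where $\rho<3$, the largest ratio is $3+o(1)$. To attain it, replace $H(q,h)$ by the planar graph in which $x$ and one of its neighbors are linked to all nodes of a path of order $h-2$. Then $E_H=3h-6$ and $F_{xj}\le2E\le6N$, and the same calculation applies.

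\section{Average sending time in scale-free networks}

A power-law degree distribution allows $\rho$ to grow with $N$, so the previous section does not settle the scale-free case. We treat it directly.

\subsection{Upper bound in terms of degree exponent and diameter}

Assume Eq.~(\ref{tail}) and let $\Lambda=\min(D,\sqrt N)$. By Eq.~(\ref{voltail}), a set with $|S|\ge N/\Lambda$ has $\vol(S)\le B\Lambda^\alpha|S|$, and any smaller set has $\vol(S)\le BN\Lambda^{\alpha-1}$. In both cases Eq.~(\ref{Delta}) gives
\[
\Delta(S)\le|\bar S|\,\vol(S)\le B\Lambda^\alpha\bigl(|S|\,|\bar S|+N^2/\Lambda\bigr).
\]
Inserting this into Eq.~(\ref{Cint}) and using Eqs.~(\ref{Q}) and~(\ref{crude}), we find
\begin{equation}\label{sf1}
C_x-C_y\le B\Lambda^\alpha\bigl(C_y+N^2R_{xy}/\Lambda\bigr).
\end{equation}

Equation~(\ref{low}) implies $C_y\ge N^2/3$. From $R_{xy}\le D$ we get $N^2R_{xy}/C_y\le3D$. From $R_{xy}\le\sqrt{8C_y/N}$, which follows from Eqs.~(\ref{Rbound}) and~(\ref{crude}), we get $N^2R_{xy}/C_y\le\sqrt{24N}$. So $N^2R_{xy}\le5\Lambda C_y$, and Eq.~(\ref{sf1}) becomes
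\begin{equation}\label{res3}
\frac{T_x}{T_y}\le1+6B\min(D,\sqrt N)^{1/(\gamma-1)}.
\end{equation}
This proves Eq.~(\ref{main3}).

\subsection{Scale-free networks with slow senders}

For every large even $n$ there is a simple $3$-regular graph on $n$ nodes whose second smallest Laplacian eigenvalue exceeds a positive absolute constant~\cite{Fr08}. We call it an expander. Its effective resistances are $O(1)$ and its diameter is $O(\ln n)$~\cite{HoLiWi06,ChRa89}.

Fix $\gamma>2$, a large even $n$, and an integer $L$ with $\ln n\le L\le\sqrt n$. In this subsection the implied constants depend only on $\gamma$. The network has three parts.

The \emph{bulk} is an expander on the nodes $1,\dots,n$, with $\lfloor(n/a)^\alpha\rfloor$ leaves attached to node $a$. There are at most $n/(1-\alpha)$ leaves in total.

For the \emph{core}, put $q=2\lceil L^\alpha\rceil$ and $h=q\lceil n/(qL)\rceil$. Since $qL\le4n^{(1+\alpha)/2}\le n$, we have $n/L\le h\le2n/L$. Take an expander on $h$ nodes, split its nodes into groups of size $q$, and add all missing edges within each group. The degrees in the core lie between $q-1$ and $q+2$, and its number of edges $E_H$ satisfies $h(q-1)\le2E_H=O(n)$.

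Finally, a \emph{path} of $L$ edges joins a core node $x$ to a node $y$ of the bulk expander.

This network has $N\asymp E\asymp n$ and $D\asymp L$. For $k\ge5$, the number of bulk nodes of degree at least $k$ lies between $\lfloor n(k-3)^{1-\gamma}\rfloor$ and $n(k-4)^{1-\gamma}$. The core contributes to $N_{\ge k}$ only when $k\le q+3$, and then it contributes at most $2n/L=O(nk^{1-\gamma})$. Therefore Eq.~(\ref{tail}) holds, and $N_{\ge k}\asymp Nk^{1-\gamma}$ throughout the range $1\le k\le n^\alpha$.

The resistance from $y$ is $O(1)$ to a bulk node and $O(L)$ to any other node. Hence $\sum_jR_{yj}=O(n+(h+L)L)=O(n)$. Equations~(\ref{low}) and~(\ref{crude}) give $T_y\asymp\GF\asymp N$.

A walker from $x$ must cross the path before it reaches any bulk node. This takes mean time at least $2E_HL\ge n(q-1)\ge nL^\alpha$, and the bulk contains a positive fraction of all targets. Together with Eq.~(\ref{res3}), this shows that
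\begin{equation}
\frac{T_x}{T_y}\asymp\frac{T_x}{\GF}\asymp L^\alpha\asymp\min(D,\sqrt N)^{1/(\gamma-1)}.
\end{equation}
So Eq.~(\ref{main3}) is optimal over the whole range of $L$.

In the small-world case $L=\lceil\ln n\rceil$, we may attach $\lceil2n^\alpha\rceil$ further leaves to $x$, making it the unique node of maximum degree. This changes the degree bounds only by a constant factor and adds $O(n^\alpha L)=o(n)$ to $\sum_jR_{yj}$. All the estimates persist, and we obtain a scale-free small-world network with
\begin{equation}\label{hub}
T_{\rm hub}\asymp N(\ln N)^{1/(\gamma-1)},\qquad \GF\asymp N\,.
\end{equation}
Here the AST of the hub and the GMFPT scale differently, in contrast to the Koch networks. By Eq.~(\ref{res3}), no scale-free small-world network with the same exponent has a gap of larger order.

A bottleneck, such as the path above, is necessary for this effect. Let $\Phi$ be the minimum of $|\partial S|/\min(\vol(S),\vol(\bar S))$ over nonempty proper subsets $S$. Equation~(\ref{Delta}) gives $\Delta(S)\le N\vol(S)$ and $\Delta(S)\le2E|\bar S|$, and hence $\Delta(S)\le2E|\partial S|/\Phi$. Also $\ell^2\le E\sum_eg_e^2=ER\le2E\sqrt{\GF}$. By Eqs.~(\ref{Cint}) and~(\ref{low}),
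\[
\frac{|T_x-T_y|}{\GF}=O\bigl(\mu^{3/2}\Phi^{-1}N^{-1/4}\bigr).
\]
So sparse networks with $\Phi\gg N^{-1/4}$ are insensitive to the sender even if they are far from balanced.

\section{Conclusions}

We have determined how strongly the AST can depend on the sender. In balanced networks, and in networks grown with a fixed number of links per node, every AST equals the GMFPT up to $O(\sqrt{\GF\ln N})$, and this error is optimal. For the Koch networks we found every AST exactly. In an arbitrary network the ratio of two ASTs is asymptotically at most the maximum density $\rho$. The largest ratio is $3+o(1)$ among planar networks and $(\frac12+o(1))N$ among all networks. For scale-free networks with $D\gtrsim\ln N$ it is of order $\min(D,\sqrt N)^{1/(\gamma-1)}$, which is unbounded even in the small-world case.

These results answer the question raised in~\cite{ZhGa11}. The insensitivity observed on the Koch networks follows from the fact that no subgraph is denser than the whole, and a power-law degree distribution with short distances does not guarantee it. We have considered only unweighted networks, and have not optimized the numerical constants in Eqs.~(\ref{main1}) and~(\ref{res3}). Weighted and biased walks remain to be studied.

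\begin{thebibliography}{99}

\bibitem{WaSt98} D. J. Watts and S. H. Strogatz, Nature \textbf{393}, 440 (1998).

\bibitem{BaAl99} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).

\bibitem{NoRi04} J. D. Noh and H. Rieger, Phys. Rev. Lett. \textbf{92}, 118701 (2004).

\bibitem{TeBeVo09} V. Tejedor, O. B\'enichou, and R. Voituriez, Phys. Rev. E \textbf{80}, 065104(R) (2009).

\bibitem{ZhGa11} Z. Z. Zhang and S. Y. Gao, Eur. Phys. J. B \textbf{80}, 209 (2011); arXiv:1105.0570.

\bibitem{DaLi12} M. Dai and J. Liu, J. Math. Phys. \textbf{53}, 103501 (2012).

\bibitem{PeXu14} J. Peng and G. Xu, \emph{Efficiency analysis of diffusion on T-fractals in the sense of random walks}, arXiv:1312.7343.

\bibitem{Pe13} J. Peng et al., \emph{Analysis of diffusion and trapping efficiency for random walks on non-fractal scale-free trees}, arXiv:1312.7038; see also arXiv:1312.7344.

\bibitem{Ge12} A. Georgakopoulos, \emph{A tractable variant of cover time}, arXiv:1206.6605.

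\bibitem{PaRe10} J. L. Palacios and J. M. Renom, Statist. Probab. Lett. \textbf{80}, 783 (2010).

\bibitem{GeWa17} A. Georgakopoulos and S. Wagner, J. Graph Theory \textbf{84}, 311 (2017); arXiv:1302.3212.

\bibitem{Sy21} J. Sylvester, J. Graph Theory \textbf{96}, 44 (2021); arXiv:1612.00731.

\bibitem{AlFi} D. Aldous and J. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph (2002).

\bibitem{ErRe60} P. Erd\H{o}s and A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci. \textbf{5}, 17 (1960).

\bibitem{Koch09} Z. Z. Zhang, S. G. Zhou, W. L. Xie, L. C. Chen, Y. Lin, and J. H. Guan, Phys. Rev. E \textbf{79}, 061113 (2009).

\bibitem{Koch10} Z. Z. Zhang, S. Y. Gao, L. C. Chen, S. G. Zhou, H. J. Zhang, and J. H. Guan, J. Phys. A \textbf{43}, 395101 (2010).

\bibitem{DoGoMe02} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. E \textbf{65}, 066122 (2002).

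\bibitem{AnHe05} J. S. Andrade Jr., H. J. Herrmann, R. F. S. Andrade, and L. R. da Silva, Phys. Rev. Lett. \textbf{94}, 018702 (2005).

\bibitem{ChRa89} A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, and P. Tiwari, in \emph{Proceedings of the 21st ACM Symposium on Theory of Computing} (1989), p. 574.

\bibitem{GuMo96} I. Gutman and B. Mohar, J. Chem. Inf. Comput. Sci. \textbf{36}, 982 (1996).

\bibitem{DoSn84} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, 1984).

\bibitem{BeKo05} I. Benjamini and G. Kozma, \emph{A resistance bound via an isoperimetric inequality}, arXiv:math/0212322.

\bibitem{KeMa09} J. Kelner and P. Maymounkov, \emph{Electric routing and concurrent flow cutting}, arXiv:0909.2859.

\bibitem{FlKy24} C. Florescu, R. Kyng, M. Probst Gutenberg, and S. Sachdeva, \emph{Optimal electrical oblivious routing on expanders}, arXiv:2406.07252.

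\bibitem{Te91} P. Tetali, J. Theor. Probab. \textbf{4}, 101 (1991).

\bibitem{BrWi90} G. Brightwell and P. Winkler, Random Struct. Algorithms \textbf{1}, 263 (1990).

\bibitem{Fr08} J. Friedman, Mem. Amer. Math. Soc. \textbf{195}, no. 910 (2008).

\bibitem{HoLiWi06} S. Hoory, N. Linial, and A. Wigderson, Bull. Amer. Math. Soc. \textbf{43}, 439 (2006).

\end{thebibliography}
\end{document}
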